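# Kaluza–Klein stability of non-supersymmetric flux vacua from generalised calibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical stability of type II Minkowski flux vacua whose calibrated sources wrap the fibres of a torus bundle over a Ricci-flat base. This class contains the GKP backgrounds and all of Menet's explicit vacua with D-string supersymmetry breaking, whose potential was known to be non-negative only after a truncation. We analyse the complete linearised ten-dimensional equations, for any smooth source profile and any amount of warping. If the bundle is flat and the base has a parallel spinor, all squared masses are real and non-negative. For twisted tori, there are no tachyons provided the Kaluza–Klein scale of the fibre exceeds the twist. This bound is sharp: below it, one of the D-string breaking vacua, with smeared sources, has a tachyon that we give in closed form. We also prove that the vacua are global minima of the non-linear potential among torus-invariant configurations, when the base admits no orientifold-invariant metric of positive scalar curvature.

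## 1 Introduction

Some flux vacua break supersymmetry and still obey first order equations. The best known are the GKP backgrounds [2] and their T-duals [3]. Their first order equations express the fact that space-filling branes remain calibrated [4, 7], and large families of them have been found by writing the external curvature as a sum of squares [5, 6]. Without supersymmetry, however, nothing obvious protects them from tachyons.

Lüst, Marchesano, Martucci and Tsimpis [4] addressed this question for vacua that violate the domain-wall calibration condition (DWSB). Menet [1] constructed vacua that violate the D-string condition (SSB) and extended the analysis to them. In both cases the potential is non-negative if the off-shell fields are required to satisfy modified pure spinor equations of a prescribed form. As [1] emphasises, this does not establish perturbative stability, because the discarded modes are not under control.

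Other approaches give partial answers. Fluctuations of GKP backgrounds have been studied at large volume or in particular sectors [8–10]. Spin-two modes are known not to be tachyonic [11], and spectra on group manifolds have been computed within consistent truncations [12]. The identities of [5, 6] hold on shell and do not constrain fluctuations. The positive energy theorem of [13] needs supersymmetry, and the calibration bounds of [14] concern branes in a fixed background. To our knowledge, the full closed string spectrum of these vacua has not been controlled at finite warping.

In this paper we do so. We obtain three results.

- The non-linear potential is non-negative on all torus-invariant configurations, under a topological condition on the base, and we determine its zeros (Theorem 1). For O3 compactifications this covers every Poincaré-invariant closed string configuration.
- Tachyons of every spin and at every Kaluza–Klein level are excluded by the positivity of a single operator on the base (Theorem 2). For untwisted vacua on a base with a parallel spinor the condition holds automatically.
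- For twisted tori the condition is an explicit inequality. We exhibit an SSB vacuum that has a tachyon exactly when the inequality fails (Section 5.3).

We borrow the completion of the RR square from [4] and the treatment of the warp factor as a constraint from [8, 15]. The main new step is to foliate the *perturbed* geometry by probe branes that solve their own equations of motion. In that gauge every negative term in the second variation is removed by a constraint.

Section 2 reviews the backgrounds. Section 3 treats the effective potential and Section 4 the spectrum. Section 5 applies the results to explicit vacua. Two computations are given in the appendices.

## 2 $\mathcal N=0$ flux vacua with calibrated sources

### 2.1 The backgrounds

Let $3\le p\le6$. The internal space is a principal $T^{p-3}$ bundle, with fibre $\Sigma$, over a compact connected Ricci-flat base $(\mathcal B,g^0)$ of dimension $q=9-p$. Indices $\alpha,\beta$ label the $p+1$ directions parallel to the sources, $a$ labels the fibre and $i,j$ the base.

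The parallel coframe $e^\alpha$ consists of the external $\mathrm dx^\mu$ and the connection forms $e^a$. We write $f^\alpha=\mathrm de^\alpha$, and $e^\Sigma$ for the product of the $e^a$. The fibre radii are contained in the periodicities of the coordinates.

In the democratic formulation the RR field is $F+\mathrm{vol}_4\wedge\tilde F$, and $\mathrm d_H=\mathrm d+H\wedge$. Our $\tilde F$ is the $e^{4A}\tilde F$ of [1]. The string frame backgrounds are

$$
\begin{gathered}
\mathrm ds^2=h^{-1/2}\eta_{\alpha\beta}e^\alpha e^\beta+h^{1/2}g^0_{ij}\mathrm dy^i\mathrm dy^j,\qquad e^\phi=h^{(3-p)/4},\\
H=H_0,\qquad \tilde F_0=\mathrm d_H\omega_0,\qquad \omega_0=h^{-1}e^\Sigma .
\end{gathered}\tag{2.1}
$$

Here $H_0$ and $f^a$ are harmonic forms on $\mathcal B$, and $h=e^{-4A}>0$ obeys

$$
-\nabla^2h=Q+\rho,\qquad Q=|H_0|^2+|f|^2,\qquad |f|^2=\sum_a|f^a|^2 .\tag{2.2}
$$

The function $\rho$ is the source density, and $g_s$ has been absorbed into $F$ and $\rho$. These fields solve all the equations of motion [5, 6], and generically preserve no supersymmetry. For $p=3$ they are the GKP backgrounds with constant axio-dilaton. All the explicit examples in Section 5 of [1] have this form, with $p=5$ or $6$.

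### 2.2 The sources

A delta-function O-plane makes $h$ negative nearby, so there is no regular solution to perturb. We therefore take $\rho$ to be an arbitrary *smooth* function, positive on D-branes and negative on O-planes. It may be constant, or concentrated in arbitrarily thin tubes, provided the additive constant in $h$ keeps $h$ positive.

The source action is the abelian DBI plus Wess–Zumino action of the fibres, integrated over $\mathcal B$ with weight $\rho$. Gauge invariance requires us to let these leaves move and carry a world-volume field $\mathcal F$. Where $\rho<0$ these fields have negative kinetic energy, so we do not assume that squared masses are real.

We work on the covering space of the orientifold. The projection can only remove modes.

## 3 Effective potential from generalised calibrations

### 3.1 The type II effective potential

Consider configurations with Poincaré invariance in $N$ external dimensions. We need $N=4$ in this section and $N=2$ in the next. For $N=2$ we count $x^2,x^3$ as additional untwisted directions of $\Sigma$.

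For internal polyforms we define $(X,Y)=\int e^{-NA}X\cdot Y\,\mathrm{vol}$, with norm $\|\cdot\|$. We choose orientations so that self-duality and the Bianchi identity read, for all $X$,

$$
(X,\tilde F)=\int\langle X,F\rangle,\qquad (\mathrm d_HX,\tilde F)=-\int_{\mathcal B}\rho\int_\Sigma e^{\mathcal F}\wedge X ,\tag{3.1}
$$

where $\langle\,,\rangle$ is the Mukai pairing. When the Bianchi identity holds, the potential of [1, 4] is

$$
\begin{aligned}
\mathcal V&=\mathcal V_{\rm NS}+\tfrac12\|\tilde F\|^2+\int_{\mathcal B}\rho\int_\Sigma e^{NA-\phi}\sqrt{\det(g|_\Sigma+\mathcal F)},\\
\mathcal V_{\rm NS}&=\int e^{NA-2\phi}\left(-R_{10}-4|\mathrm d\phi|^2+\tfrac12|H|^2\right)\mathrm{vol}.
\end{aligned}\tag{3.2}
$$

Any metric can be written as

$$
\mathrm ds^2=G_{\alpha\beta}e^\alpha e^\beta+g_{ij}\mathrm dy^i\mathrm dy^j,\qquad e^\alpha=\mathrm dx^\alpha+\mathcal A^\alpha_i\mathrm dy^i ,
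$$

where $G$ includes the external block $e^{2A}\eta$. All fields may depend on the fibre coordinates. Let $w=e^{-\phi}\sqrt{|\det G|}$, let $\iota_{\mathcal F}$ be the adjoint of $\mathcal F\wedge$, and set

$$
\omega=w\left(\sqrt{\det(1+G^{-1}\mathcal F)}-|\mathcal F|^2+\iota_{\mathcal F}\right)e^\Sigma .\tag{3.3}
$$

The restriction of $e^{\mathcal F}\wedge\omega$ to a fibre is the DBI density. By (3.1), completing the square therefore cancels the source term exactly:

$$
\mathcal V=\mathcal W+\tfrac12\|\Lambda\|^2,\qquad \Lambda=\tilde F-\mathrm d_H\omega,\qquad \mathcal W=\mathcal V_{\rm NS}-\tfrac12\|\mathrm d_H\omega\|^2 .\tag{3.4}
$$

The polyform $\Lambda$ measures the violation of the gauge BPSness condition.

### 3.2 Horizontal and vertical terms

Let $D_i=\partial_i-\mathcal L_{\mathcal A_i}$, and let $f^\alpha$ be the horizontal part of $\mathrm de^\alpha$. Define $e^{-2\bar\phi}=e^{-2\phi}\sqrt{|\det G|}$ and $e^{-2\phi'}=e^{-2\phi}\sqrt{\det g}$. The untruncated Kaluza–Klein form of the NSNS action (see e.g. [16]) is

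$$
\begin{aligned}
\mathcal V_{\rm NS}=\int\!\sqrt g\,e^{-2\bar\phi}\Big[&-R(g)-4|D\bar\phi|^2+\tfrac14|DG|^2+\tfrac12G_{\alpha\beta}f^\alpha\!\cdot\! f^\beta\\
&-R(G)-4|\partial\phi'|^2+\tfrac14|\partial g|^2+\tfrac12|H|^2\Big].
\end{aligned}\tag{3.5}
$$

Here $R(g)$ is computed with $D_i$, while $R(G)$ and $\partial$ involve only fibre derivatives.

For $\mathcal F=0$ the integrand of $\|\mathrm d_H\omega\|^2$, with the same measure, is $|D\log w|^2+G_{\alpha\beta}f^\alpha\cdot f^\beta+|H_{\rm hor}|^2$. The twist term and the horizontal part of $H$ thus cancel in $\mathcal W$:

$$
\mathcal W=\mathcal W_{\rm hor}+\mathcal W_{\rm ver}+\tfrac12\int\!\sqrt g\,e^{-2\bar\phi}|H-H_{\rm hor}|^2,\tag{3.6}
$$

$$
\begin{aligned}
\mathcal W_{\rm hor}&=\int\!\sqrt g\,e^{-2\bar\phi}\left[-R(g)-4|D\bar\phi|^2+\tfrac14|DG|^2-\tfrac12|D\log w|^2\right],\\
\mathcal W_{\rm ver}&=\int\!\sqrt g\,e^{-2\bar\phi}\left[-R(G)-4|\partial\phi'|^2+\tfrac14|\partial g|^2\right].
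\end{aligned}
$$

Now put $\sigma=2\bar\phi/(q-2)$, $g=e^{2\sigma}\tilde g$, $G=e^{-2\sigma}\tilde G$ and $\ell=\log|\det\tilde G|$, so that $\log w=\ell/4-4\sigma$. The first two terms of $\mathcal W_{\rm hor}$ become $-R(\tilde g)+(q-2)|D\sigma|^2$. The third becomes $\frac14|D\tilde G|^2-D\sigma\cdot D\ell+(p+1)|D\sigma|^2$. Since $p+q=9$, the field $\sigma$ drops out:

$$
\mathcal W_{\rm hor}=\int\!\sqrt{\tilde g}\left[-R(\tilde g)+\tfrac14|D\tilde G|^2-\tfrac1{32}|D\ell|^2\right].\tag{3.7}
$$

Equivalently, $\mathcal W_{\rm hor}$ is invariant under

$$
G\to e^{-2\sigma}G,\qquad g\to e^{2\sigma}g,\qquad\phi\to\phi+(3-p)\sigma\tag{3.8}
$$

for any function $\sigma$. On (2.1) this transformation sends $h$ to $e^{4\sigma}h$.

We say that a form has *type* $(r,l)$ if it lacks $r$ of the legs of $e^\Sigma$ and has $l$ base legs. Its *level* is $r+l$, and $X^{[n]}$ denotes the part of $X$ of level $n$. In the metric (2.1),

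$$
\|X\|^2=\sum_n\int h^{(5-n)/2}\,|X^{[n]}|^2,\tag{3.9}
$$

with unwarped norm and measure on the right.

### 3.3 Positivity

Take $N=4$. With the internal metric, $\phi$, $H$ and $F$ held fixed, $\mathcal V$ is quadratic in $U=e^{2A}$. It equals $-\int U\mathcal SU$, where $\mathcal S$ is $-3\nabla e^{-2\phi}\nabla$ plus a multiplication operator. The warp factor is not an independent field. It is fixed by the external Einstein equation, which is the constraint [15]

$$
\mathcal SU=-c\,e^{-2\phi},\qquad\text{so that}\qquad\mathcal V=c\int Ue^{-2\phi},\tag{3.10}
$$

with $c$ a constant.

**Theorem 1.** *Suppose that $\mathcal B$ has no metric of positive scalar curvature invariant under the orientifold involution. Consider any torus- and orientifold-invariant fields that obey the Bianchi identities with $\mathcal F=0$, and any $U>0$ that obeys (3.10). Then $\mathcal V\ge0$. Equality holds if and only if the configuration has the form (2.1)–(2.2), up to a constant shift of the dilaton.*

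*Proof.* For invariant fields $\mathcal W_{\rm ver}=0$. Using $|D\ell|^2\le(p+1)|D\tilde G|^2$ in (3.7), we find

$$
\mathcal V\ge\int\!\sqrt{\tilde g}\left[-R(\tilde g)+\tfrac{7-p}{32}|D\tilde G|^2\right]+\tfrac12\int\!\sqrt g\,e^{-2\bar\phi}|H-H_{\rm hor}|^2+\tfrac12\|\Lambda\|^2 .\tag{3.11}
$$

This holds for every invariant warp factor, whether or not it obeys (3.10).

Changing the warp factor alone moves $\tilde g$ through its whole conformal class. By hypothesis, the lowest eigenvalue of the conformal Laplacian in this class is not positive. Its eigenfunction is positive and invariant, and rescales $\tilde g$ to a metric with $R(\tilde g)\le0$. Hence there is a trial warp factor $zU$ with $\mathcal V[zU]\ge0$. On the other hand, (3.10) and an integration by parts give

$$
\mathcal V[zU]=c\int z^2Ue^{-2\phi}-3\int e^{-2\phi}U^2|\mathrm dz|^2 .
$$

It follows that $c\ge0$, and so $\mathcal V\ge0$.

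If $c=0$, then $z$ is constant and every term in (3.11) vanishes. Thus $\tilde G$ is constant, $H$ is horizontal, $\Lambda=0$ and $R(\tilde g)=0$. A scalar-flat metric that is not Ricci-flat can be deformed to positive scalar curvature, by moving along minus its Ricci tensor and rescaling conformally [18]. Both steps respect the involution, so $\tilde g$ is Ricci-flat. This gives (2.1) with $h=e^{4\sigma}$.

Finally, insert $\tilde F=\mathrm d_H\omega_0$ in (3.1) and use (3.9). Test forms of types $(0,0)$, $(1,1)$ and $(0,2)$ give, respectively, (2.2) and the co-closure of $f^a$ and of $H$. The converse follows directly from (3.4)–(3.7). $\square$

Every Minkowski solution has $c=0$. The theorem therefore also classifies the invariant Minkowski vacua with these sources, without an ansatz for the metric or the dilaton.

## 4 Stability and generalised calibrations

We now consider arbitrary smooth fluctuations of all the bosonic fields around (2.1). A mode has a four-dimensional mass $m$ and a fibre momentum $\kappa_a$, and we set $f_\kappa=\kappa_af^a$. From now on contractions and integrals are unwarped, except in $\|\cdot\|$, and $D$ includes the Levi-Civita connection of $g^0$.

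On symmetric tensors $\gamma_{ij}$ of fibre momentum $\kappa$ we define a charged Lichnerowicz operator by

$$
\int\bar\gamma\cdot L_\kappa\gamma=\int\Big(|D\gamma|^2-2R_{ikjl}\bar\gamma^{ij}\gamma^{kl}-2i(f_\kappa)_{jl}\,\bar\gamma^{kl}\gamma_k{}^j\Big).\tag{4.1}
$$

**Theorem 2.** *Suppose that the linearised ten-dimensional equations have a solution with fibre momentum $\kappa$ and mass $m$ that is not pure gauge.*

*(a) If $L_\kappa+h|\kappa|^2\ge0$, then $m^2$ is not a negative real number.*

*(b) If $f_\kappa=0$ and $L_\kappa\ge0$, then $m^2$ is real and $m^2\ge|\kappa|^2$.*

The hypotheses do not involve $H_0$, $\rho$ or the derivatives of $h$. We prove (a) in Sections 4.1–4.4 and (b) in Section 4.5.

### 4.1 Reduction to a static problem

If $m^2<0$, we can take the external momentum along $x^3$. Solutions modulo gauge transformations then form tensor representations of the little group $SO(1,2)$. Each such representation contains a non-zero vector invariant under boosts in the $(x^0,x^1)$ plane. It is therefore enough to exclude solutions with two-dimensional Poincaré invariance, and doing so covers all spins.

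These are the $N=2$ configurations of Section 3, with $x^2,x^3$ periodic, together with one further field, $B\supset\varepsilon\,\mathrm{vol}_2$. By a gauge transformation we place the sources along the fibres, with $\mathcal F=\beta|_\Sigma$, where $\beta$ is the internal fluctuation of $B$.

Appendix A shows that the linearised bulk equations state that

$$
\mathcal E=\mathcal W^{(2)}+\tfrac12\|\Lambda\|^2+\int\varepsilon\langle F_0,\delta F\rangle-\tfrac12\int\left(h|D\varepsilon|^2+h^2P^2\varepsilon^2+\rho\,\varepsilon^2\right)\tag{4.2}
$$

is stationary. Here $\mathcal W^{(2)}$ is the quadratic part of $\mathcal W$, $\Lambda$ is linearised, and

$$
\delta F=\mathrm d_HC-\beta\wedge F_0,\qquad P^2=|\kappa|^2-m^2>0 .
$$

In particular, the RR equation is

$$
\mathrm d_H(\Lambda+\varepsilon F_0)=0 .\tag{4.3}
$$

Let $s$ be the direction of the total parallel momentum, and let $A,B$ label the other $p$ parallel directions. We use real fields, with $\partial_s^2=-P^2$ and $\partial_A=0$.

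### 4.2 Foliating by probe branes

We decompose

$$
\mathrm d_H=\mathrm d_v+D+(f^\alpha\wedge\iota_\alpha+H_0\wedge),\qquad\mathrm d_v=e^s\wedge\partial_s .
$$

The three terms change the level by $-1$, $+1$ and $+3$. The polyform $\Lambda$ has odd level. The background $\tilde F_0$ has levels 1 and 3, while $F_0$ has levels 5 and 7.

Vary the embedding or the gauge field of a leaf. To linear order in the fluctuations, its DBI energy then changes in the same way as $\int e^{\mathcal F}\wedge\omega$, because $\omega$ calibrates it. Its equations of motion are therefore $(\iota_i\Lambda)|_\Sigma=0$ and $(e^\alpha\wedge\Lambda)|_\Sigma=0$ in top degree. In other words,

$$
\Lambda^{[1]}=0\tag{4.4}
$$

on the support of $\rho$.

We can impose (4.4) everywhere. Act on the bulk fields with a horizontal diffeomorphism $\xi^i$ and with $\delta\beta=\mathrm d(\lambda_Ae^A)$, keeping the reference fibration fixed. The fields $\tilde F$ and $H$ transform covariantly. The form $\omega$ is tied to the fibration, and acquires the extra term $\partial^\alpha\xi_i\,\mathrm dy^i\wedge\iota_\alpha e^\Sigma+\iota_{\mathrm d_v\lambda}e^\Sigma$. Hence

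$$
\delta\Lambda^{[1]}=-P^2\left(\xi_i\,\mathrm dy^i\wedge e^\Sigma+\lambda^A\iota_Ae^\Sigma\right).
$$

The only other component of $\Lambda^{[1]}$ is along $\iota_se^\Sigma$, and it vanishes by the level-0 part of (4.3). Since $P\neq0$, we can solve algebraically for $\xi$ and $\lambda$. They vanish on the support of $\rho$, so the sources are unaffected.

With (4.4) imposed, the level-2 part of (4.3) gives

$$
e^s\wedge\Lambda^{[3]}=0 .\tag{4.5}
$$

Thus $\Lambda$ is orthogonal to all forms of level 1, and to all forms of level 3 in the image of $\iota_s$.

### 4.3 The second variation and three constraints

We parametrise the metric and dilaton by

$$
G=h^{-1/2}(\eta+t),\qquad g=h^{1/2}(g^0+\gamma),\qquad\delta\mathcal A^\alpha=a^\alpha,\qquad\delta\phi=\varphi,
$$

and define

$$
\psi=\varphi-\tfrac14(\operatorname{tr}t+\operatorname{tr}\gamma),\quad\chi=\tfrac12\operatorname{tr}t-\varphi,\quad b_i=\partial_sa^s_i,\quad v_i=D^j\gamma_{ij}.
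$$

We split $\beta=\mathcal F+\beta'$, where $\beta'$ has at most one fibre leg. We also split $\mathcal F=\mathcal F_L+\mathcal F_T$, where $\mathcal F_L$ contains $e^s$ and $\mathcal F_T$ does not. The parts of $\mathrm d\beta'$ with two and one fibre legs are denoted $\mathrm dy^i\wedge Y_i$ and $Z_\alpha\wedge e^\alpha$. Each $Y_i$ is $\mathrm d_v$-exact, so it contains $e^s$.

Appendix B gives $\mathcal W^{(2)}=\mathcal W^{(2)}_{\rm hor}+\mathcal W^{(2)}_{\rm ver}+\mathcal W^{(2)}_B$, with

$$
\begin{aligned}
\mathcal W^{(2)}_{\rm hor}=\int\Big[&\tfrac14\gamma\cdot L_\kappa\gamma-\tfrac12|v|^2-2v\cdot(D\psi+\tfrac12b)-4|D\psi+\tfrac12b|^2\\
&+\tfrac14|D_it_{\alpha\beta}-2\partial_{(\alpha}a_{\beta)i}|^2-\tfrac12|D\chi-b|^2\Big],
\end{aligned}\tag{4.6}
$$

$$
\mathcal W^{(2)}_{\rm ver}=\int hP^2\Big[\tfrac14|t_{AB}|^2+\tfrac14|\gamma|^2-4(\psi+\tfrac14t_{ss})^2\Big],\tag{4.7}
$$

$$
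\mathcal W^{(2)}_B=\int\Big[\tfrac12|Z|^2+\tfrac12h|Y|^2+Y^i\!\cdot\! D_i(h\mathcal F_L)+\tfrac12h^2P^2\big(|\mathcal F_T|^2-|\mathcal F_L|^2\big)\Big].\tag{4.8}
$$

Boost invariance makes all the norms in these expressions positive definite.

Let $u_\sigma$ be the fluctuation generated by (3.8). It has $\psi+\frac14t_{ss}=-\frac32\sigma$. After a diffeomorphism along the fibres, which preserves (4.4), we can therefore write our solution as $u+u_\sigma$, where $u$ satisfies

$$
t_{s\alpha}=0,\qquad\psi=0 .
$$

From now on $t,\gamma,\chi$ and $v$ refer to $u$. In particular $\chi=\frac14(\operatorname{tr}t-\operatorname{tr}\gamma)$. By (3.7), $\sigma$ does not appear in (4.6). In (4.7) its square cancels, because $p+q=9$, and we obtain

$$
\mathcal W^{(2)}[u+u_\sigma]=\mathcal W^{(2)}[u]-4\int hP^2\sigma\chi .\tag{4.9}
$$

We next vary $\mathcal E$ with respect to $\sigma$, $a^s$ and $\mathcal F_L$, at fixed $C$. In each case only $\mathcal W^{(2)}$ contributes.

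1. Under $\delta\sigma$, both $\tilde F^{[3]}$ and $(\mathrm d_H\omega)^{[3]}$ are multiplied by $1-4\delta\sigma$, by (3.1) and (3.9). So $\delta\Lambda$ has level 1.
2. Under $\delta a^s$, set $K=\delta a^s\wedge\iota_s$. Then $\delta\omega=K\omega_0$ and $\delta\tilde F=(K+K^\dagger)\tilde F_0$, with the adjoint taken in the warped metric. So $\delta\Lambda=K^\dagger\tilde F_0-[\mathrm d_H,K]\omega_0$. The first term has level 1, since $K^\dagger$ lowers the level by two.
3. Under $\delta\mathcal F_L$, set $K=h\,\iota_{\delta\mathcal F_L}$. Then $\delta\omega=K\omega_0$, $\delta\tilde F=K\tilde F_0$ and $\delta H\wedge\omega_0=0$. So $\delta\Lambda=-[\mathrm d_H,K]\omega_0$.

In the last two cases $K$ contains a factor $\iota_s$ and commutes with $f^\alpha\wedge\iota_\alpha+H_0\wedge$. The commutator term therefore consists of a level-1 form and a level-3 form in the image of $\iota_s$. By (4.4) and (4.5), $(\Lambda,\delta\Lambda)=0$ in all three cases.

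The $\varepsilon$ coupling does not contribute either. In the first two cases $F$ is unchanged. In the third, $\langle F_0,\delta\mathcal F\wedge F_0\rangle=0$, because the eight-dimensional Mukai pairing is symmetric and $\delta\mathcal F\wedge$ is skew with respect to it.

The variation of (4.9) with respect to $\sigma$ now gives $\chi=0$. The sum of (4.6) and (4.7) then reduces to

$$
\int\Big[\tfrac14\gamma\cdot(L_\kappa+hP^2)\gamma+\tfrac14|Dt|^2+\tfrac14hP^2|t|^2+\tfrac12P^2|a_A|^2-\tfrac12|b+v|^2\Big].\tag{4.10}
$$

Varying $a^s$ in (4.10) and $\mathcal F_L$ in (4.8) gives the other two constraints. Altogether,

$$
\chi=0,\qquad b+v=0,\qquad D^iY_i=-hP^2\mathcal F_L .\tag{4.11}
$$

The second removes the negative term in (4.10). The third turns the mixed term in (4.8) into $h^2P^2|\mathcal F_L|^2$. On a solution, therefore,

$$
\begin{aligned}
2\mathcal W^{(2)}=\int\Big[&\tfrac12\gamma\cdot(L_\kappa+hP^2)\gamma+\tfrac12|Dt|^2+\tfrac12hP^2|t|^2+P^2|a_A|^2\\
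&+|Z|^2+h|Y|^2+h^2P^2|\mathcal F|^2\Big].
\end{aligned}\tag{4.12}
$$

### 4.4 Absence of tachyons

The functional (4.2) is stationary under a rescaling of $\varepsilon$, and separately under a rescaling of all the other fields. Subtracting the two conditions eliminates the mixed term:

$$
2\mathcal W^{(2)}+\int h^2P^2\varepsilon^2+\Big[\|\Lambda\|^2+\int\big(h|D\varepsilon|^2+\rho\,\varepsilon^2\big)\Big]=0 .\tag{4.13}
$$

The bracket is non-negative, although $\rho$ is not. To see this, set $\Xi=\mathrm d_H(\varepsilon e^\Sigma)$. Equation (4.3), together with (3.1) and (3.9), gives

$$
-\int\langle\Xi,\Lambda\rangle=(\varepsilon\,\Xi,\tilde F_0)=\int\big(-\varepsilon D\varepsilon\cdot Dh+Q\varepsilon^2\big)=\int\big(\tfrac12\nabla^2h+Q\big)\varepsilon^2 .
$$

We also have $\|e^{2A}\Xi\|^2=\int(h|D\varepsilon|^2+Q\varepsilon^2)$. The Cauchy–Schwarz inequality and (2.2) then yield

$$
\|\Lambda\|^2\ge-2\int\langle\Xi,\Lambda\rangle-\|e^{2A}\Xi\|^2=-\int\big(h|D\varepsilon|^2+\rho\,\varepsilon^2\big).\tag{4.14}
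$$

Under the hypothesis of (a), $L_\kappa+hP^2\ge-hm^2>0$. Equations (4.12)–(4.14) therefore force

$$
\gamma=t=a_A=0,\qquad Y=Z=\mathcal F=0,\qquad\varepsilon=0,
$$

and then (4.13) gives $\Lambda=0$. From $b=-v$ and $\psi=0$ we get $a^s=\varphi=0$.

It remains to treat $\sigma$, $H$ and $F$. Varying (4.9) in a direction with $\delta\chi\ne0$ now gives $\sigma=0$. The form $\delta H$ is closed and has no fibre legs, so $\partial_s\delta H=0$, and hence $\delta H=0$. Finally $\Lambda=0$ gives $\delta F=0$. The solution is pure gauge, which proves (a).

### 4.5 Complex masses

Suppose now that $f_\kappa=0$ and that $P^2=|\kappa|^2-m^2$ does not lie in $(-\infty,0]$. We write $P=|P|e^{i\theta}$ with $|\theta|<\pi/2$.

The equations for the amplitudes on $\mathcal B$ are polynomial in the parallel momentum. They are covariant under Lorentz transformations of the external directions together with the direction of $\kappa$, since that direction is untwisted. They are therefore covariant under the complexified group. We use it to bring the mode to the form $e^{iPx^3}$, with amplitudes valued in a flat unitary line bundle on $\mathcal B$. Then $s=3$ and $f^s=0$.

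The derivations of (4.4), (4.5) and (4.11) are linear in the solution, so they still apply. To recover (4.13), we pair the equations with a test fluctuation $u^\sharp\propto e^{-iPx^3}$. It has $\sigma=\varepsilon=0$. Its other amplitudes are the complex conjugates of those of $u$, multiplied by $e^{-i\theta}$ if they have no $s$ index and by $e^{i\theta}$ if they have one. An $s$ derivative of a field without an $s$ index also acquires the factor $e^{i\theta}$.

Both $\omega_0$ and $\tilde F_0$ contain $e^s$. So above level 1, the part of $\Lambda$ containing $e^s$ involves no $s$ index or derivative, and the remaining part involves exactly one. These two parts contribute their squared norms times $e^{-i\theta}$ and $e^{i\theta}$.

In the same way, each term of (4.12) appears with $P^2$ replaced by $|P|^2$ and with a factor $e^{\pm i\theta}$. The amplitudes $a^s$ and $\mathcal F_L$ of $u^\sharp$ multiply the constraints (4.11) and drop out. The $\mathcal F_L$ term of (4.12) arises as

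$$
e^{i\theta}\int\bar Y^i\cdot D_i(h\mathcal F_L)=e^{-i\theta}\int h^2|P|^2|\mathcal F_L|^2 .
$$

Lastly, only the part of $\delta F$ containing $e^s$ pairs with $F_0$. By the equation of motion of $\varepsilon$, the mixed term in (4.2) gives

$$
e^{i\theta}\int\big(h|D\varepsilon|^2+\rho|\varepsilon|^2\big)+e^{-i\theta}\int h^2|P|^2|\varepsilon|^2 .
$$

The real part of the pairing is thus $\cos\theta$ times the Hermitian version of (4.13). The bound (4.14) holds as before, if we build $\Xi$ from the conjugate amplitude of $\varepsilon$ and take real parts. Since $\cos\theta>0$, the solution is again pure gauge. This proves (b). $\square$

## 5 Examples of stable and unstable vacua

We first bound $L_\kappa$. A twist requires $q\le5$, so the non-zero eigenvalues of $f_\kappa$ are among $\pm i\nu_1,\pm i\nu_2$, with $\nu_1\ge\nu_2\ge0$. The last term in (4.1) is at least $-2\nu_1|\gamma|^2$.

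On a flat base $f_\kappa$ is constant, and the lowest Landau level gives $-D^2\ge\nu_1+\nu_2$. Therefore

$$
L_\kappa\ge-(\nu_1-\nu_2)\qquad\text{(flat base)}.\tag{5.1}
$$

Suppose instead that the base has a unit parallel spinor $\eta$. The map $\gamma_{ij}\mapsto\gamma_{ij}\Gamma^j\eta$ is an isometry on real tensors, and it turns the Lichnerowicz operator into the square of a Dirac operator [19]. With the connection $D$, this square acquires an extra curvature term of norm at most $\nu_1+\nu_2$. Therefore

$$
L_\kappa\ge-4\nu_1\qquad\text{(base with a parallel spinor)}.\tag{5.2}
$$

### 5.1 GKP backgrounds and type IIB SU(2)-structure backgrounds

The GKP backgrounds have $f=0$. So do the SU(2)-structure vacua of [1, §5.3], with or without a DWSB term. On a torus, on $K3\times T^2$ or on a Calabi–Yau threefold we have $L_\kappa\ge0$, and Theorem 2(b) applies to every mode. **The whole spectrum is real and non-negative**, however strong the warping and the supersymmetry breaking are. Seven-branes, if present, must cancel pointwise, and their open string fields are not included.

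Theorem 1 applies as well. Tori and $K3\times T^2$ carry no metric of positive scalar curvature [20]. A simply connected Calabi–Yau threefold does carry such metrics, which is the origin of the negative energy densities found in [21]. However, *none of them is invariant under an O3/O7 involution*.

Indeed, the harmonic spinors of the Calabi–Yau metric are $\eta$ and its conjugate, which have opposite chiralities. The involution reverses the sign of the holomorphic three-form, so it acts on them with eigenvalues $\pm i$ and $\mp i$. Its equivariant Dirac index is thus $\pm2i$. This index is the same for all invariant metrics, and by the Lichnerowicz formula it would vanish for a metric of positive scalar curvature.

The GKP vacua on these orientifolds are therefore global minima of the classical closed string potential.

### 5.2 SU(3)-structure backgrounds with D5- and D6-branes

The vacua of [1, §5.1 and §5.2] are twisted torus bundles over $T^4$ and $T^3$. Theorem 1 applies to them, and Theorem 2(b) covers all their fibre-independent modes. By Theorem 2(a) and (5.1), they have no tachyons at all if

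$$
h\,|\kappa|^2\ge\nu_1(\kappa)-\nu_2(\kappa)\tag{5.3}
$$

everywhere on $\mathcal B$, for every fibre momentum $\kappa$.

Since $\nu_1\le|\kappa||f|$, it is enough that $h\,\kappa_{\min}\ge|f|$, where $\kappa_{\min}$ is the length of the shortest non-zero fibre momentum. This says that the local Kaluza–Klein scale of the fibre, $h^{1/4}\kappa_{\min}$, is at least the local twist scale, $h^{-3/4}|f|$. It can always be arranged by the shift $h\to h+\text{const}$, which changes neither the fluxes nor the sources. By (5.2), a large enough shift also removes all tachyons over any base with a parallel spinor.

### 5.3 A tachyonic SSB background

We now show that (5.3) is sharp. Take $\mathcal B=T^2\times T^{q-2}$, with coordinates $(y^1,y^2)$ and $z$, and a rectangular fibre. Set $H_0=0$, and twist a single circle, with coordinate $x$, by $f\,\mathrm dy^1\wedge\mathrm dy^2$ with $f>0$. Let the sources be spread along $T^2$, so that $h=h(z)$. For $p=5$ this is the pure SSB geometry of [1, §5.1.1] in which $f^1_{25}$ is the only non-zero structure constant.

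Choose a momentum $\kappa>0$ on the twisted circle. Then $[D_1,D_2]=-i\kappa f$, and the equation $(D_1+iD_2)\vartheta=0$ is solved by theta functions. They obey $-(D_1^2+D_2^2)\vartheta=\kappa f\vartheta$. Consider

$$
\gamma=\operatorname{Re}\left[\vartheta(y^1,y^2)\,\zeta(z)\,e^{i\kappa x+ikx^3}\,(\mathrm dy^1+i\,\mathrm dy^2)^2\right],\qquad m^2=-k^2,\tag{5.4}
$$

with all other fluctuations set to zero.

This tensor is traceless and has $v=0$. It leaves $\omega$ unchanged. It also leaves $\tilde F$ unchanged, because each term of $\tilde F_0$ contains either both of $\mathrm dy^1,\mathrm dy^2$ or neither. Hence $\Lambda=0$, and in particular the sources obey their equations without moving.

By (4.2) and (4.6)–(4.8), the only remaining equation is $(L_\kappa+hP^2)\gamma=0$. The last term of (4.1) acts on (5.4) as $-2\kappa f$, so this equation reads

$$
-\nabla_z^2\zeta+(h\kappa^2-\kappa f)\,\zeta=m^2h\,\zeta .\tag{5.5}
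$$

A constant trial function shows that the lowest eigenvalue is at most $\kappa^2-\kappa f/\bar h$, where $\bar h$ is the mean of $h$. There is thus a tachyon whenever $\bar h\kappa<f$. For constant $h$, the lowest mass is

$$
m^2=\kappa^2-\frac{\kappa f}{h}.\tag{5.6}
$$

Here $\nu_1=\kappa f$ and $\nu_2=0$. So **this smeared vacuum has a tachyon if and only if (5.3) fails**.

The mode survives the orientifold projection when the circle bundle has degree at least two. In that case some theta function is non-zero at a fixed point, so its even part is non-zero. The lowest eigenfunction $\zeta$ is also even.

The mechanism is that of Nielsen and Olesen [22]. A charged graviton occupies the lowest of the Landau levels on the nilmanifold [23], and its magnetic moment overcomes the zero-point energy. The mode depends on the fibre coordinate, so no truncation to torus-invariant fields can detect it.

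## 6 Conclusion

We have replaced the truncated positivity arguments of [1, 4] by an analysis of all the classical modes of the vacua (2.1). The untwisted vacua of Section 5.1 have a real non-negative spectrum. The twisted tori have no tachyons under the sharp condition (5.3). Both are global minima of the potential among torus-invariant configurations. The proofs use the calibration of the space-filling sources and the geometry of the base, and make no distinction between DWSB and SSB.

The results have four limitations.

- They concern two-derivative supergravity with smooth source profiles. They say nothing about the stringy core of an O-plane, corrections along flat directions, or tunnelling.
- For modes with $f_\kappa\ne0$ we have excluded negative $m^2$, but we have not proved that $m^2$ is real.
- The tachyon of Section 5.3 has been found for sources spread along the twisted plane. We do not claim that it persists for thin O-planes.
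- We cover all the explicit geometries of [1], but not arbitrary calibrated foliations or backgrounds with world-volume flux.

The gauge choice of Section 4.2 only requires that the fluctuation operator of a calibrated leaf be invertible at spacelike momentum. It may therefore extend to more general foliations.

## A The functional with two external dimensions

We write the ten-dimensional fields as $B+\varepsilon\,\mathrm{vol}_2$ and $F+\mathrm{vol}_2\wedge\tilde F$. If $j$ is the internal source current, the ten-dimensional one is $(1-\varepsilon\,\mathrm{vol}_2)\wedge j$. The ten-dimensional Bianchi identity then splits into $\mathrm d_HF=-j$ and

$$
\mathrm d_H(\tilde F+\varepsilon F)=0 .\tag{A.1}
$$

The NSNS equations follow by varying the democratic pseudo-action and the DBI action with the ten-dimensional $e^B\wedge F$ held fixed; see [17] for the equations with sources. Under variations of the metric and of the internal $B$, the electric and magnetic RR terms contribute equally. Together they give the variation of $\frac12\|\tilde F\|^2$ in (3.2). Under $\delta\varepsilon$ one has $\delta\tilde F=-\delta\varepsilon\,F$, which contributes $\frac12\int\delta\varepsilon\langle F,F\rangle$.

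The equations are therefore those of

$$
\mathcal V-\tfrac12\int e^{-2A-2\phi}|\mathrm d\varepsilon|^2\,\mathrm{vol}+\tfrac12\int\varepsilon\langle F,F\rangle ,\tag{A.2}
$$

with $e^{2A}$ replaced by $\sqrt{e^{4A}-\varepsilon^2}$ in the DBI term. The variation $\delta F=\mathrm d_HC$ of (A.2) reproduces (A.1).

The linearised Bianchi identity says that $\delta F+\beta\wedge F_0$ is $\mathrm d_H$-closed. It is then exact, because $\{\mathrm d_H,\iota_s\}=\partial_s$ is invertible. Expanding (A.2) around (2.1), where $\langle F_0,F_0\rangle=0$, gives (4.2).

## B The second variation

**Metric and dilaton.** By (3.8), $h$ drops out of $\mathcal W_{\rm hor}$. It enters $\mathcal W_{\rm ver}$ only as an overall factor of the integrand.

We write the Christoffel symbols of $g^0+\gamma$, built with $D$, as those of $g^0$ plus a tensor, and integrate by parts once. This step commutes no derivatives. Since $g^0$ is Ricci-flat, the quadratic part of $\sqrt g\,e^{-2\bar\phi}(-R(g)-4|D\bar\phi|^2)$ is

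$$
\tfrac14|D\gamma|^2-\tfrac12D_j\gamma_{kl}D^l\gamma^{kj}-2v\cdot n-4|n|^2,\qquad n_i=D_i\psi+\tfrac12b_i .\tag{B.1}
$$

The term $\frac12b$ appears because $\sqrt g\,e^{-2\bar\phi}$ is a density on the fibre.

The commutator $[D_j,D_l]$ is the Riemann curvature minus $f^\alpha_{jl}\partial_\alpha$. Using it, the first two terms of (B.1) integrate to $\frac14\gamma\cdot L_\kappa\gamma-\frac12|v|^2$. To first order, and with $h$ removed, $D_iG_{\alpha\beta}$ equals $D_it_{\alpha\beta}-2\partial_{(\alpha}a_{\beta)i}$ and $D\log w$ equals $D\chi-b$. This proves (4.6).

The analogue of (B.1) for the parallel directions is

$$
P^2\left(\tfrac14|t|^2-\tfrac12t_{s\alpha}t_s{}^\alpha-2\psi t_{ss}-4\psi^2\right).
$$

Adding $\frac14P^2|\gamma|^2$ and multiplying by $h$ gives (4.7).

**The $B$-field.** To the order needed, (3.3) reads $\omega=(w-\frac12|\mathcal F|^2)e^\Sigma+\iota_{\mathcal F}e^\Sigma$, with unwarped contractions. Put $M_\beta=f^\alpha\mathcal F_{\alpha\beta}$. There are three contributions to $\mathcal W^{(2)}_B$.

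First, the non-horizontal part of $H$ in (3.6) gives

$$
\tfrac12h^2P^2|\mathcal F_T|^2+\tfrac12h|D\mathcal F+Y|^2+\tfrac12|Z+M|^2 .\tag{B.2}
$$

Second, $\mathrm d_H(\iota_{\mathcal F}e^\Sigma)$ has first order components of types $(1,0)$, $(2,1)$, $(3,2)$ and $(2,3)$. They are orthogonal to $\mathrm d_H(we^\Sigma)$, which has types $(0,1)$, $(1,2)$ and $(0,3)$. By (3.9), they contribute

$$
-\tfrac12\left(h^2P^2|\mathcal F_L|^2+h|D\mathcal F|^2+Q|\mathcal F|^2-|M|^2\right).\tag{B.3}
$$

Third, $\mathrm d_H\omega$ contains the second order terms

$$
(Y_i\cdot\mathcal F)\,\mathrm dy^i\wedge e^\Sigma-\tfrac12|\mathcal F|^2\,\mathrm d_He^\Sigma+(Z+M)_\beta\wedge e^\beta\wedge\iota_{\mathcal F}e^\Sigma .
$$

Their product with the background $\mathrm d_H\omega_0$ contributes

$$
D^ih\;Y_i\cdot\mathcal F+\tfrac12Q|\mathcal F|^2-M\cdot(Z+M).\tag{B.4}
$$

The sum of (B.2), (B.3) and (B.4) is (4.8).

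## References

[1] V. Menet, *New non-supersymmetric flux vacua from generalised calibrations*, arXiv:2311.12115.

[2] S. Giddings, S. Kachru, J. Polchinski, *Hierarchies from fluxes in string compactifications*, hep-th/0105097.

[3] S. Kachru, M. Schulz, P. Tripathy, S. Trivedi, *New supersymmetric string compactifications*, hep-th/0211182.

[4] D. Lüst, F. Marchesano, L. Martucci, D. Tsimpis, *Generalized non-supersymmetric flux vacua*, arXiv:0807.4540.

[5] J. Blåbäck, U. Danielsson, D. Junghans, T. Van Riet, T. Wrase, M. Zagermann, *Smeared versus localised sources in flux compactifications*, arXiv:1009.1877.

[6] D. Andriot, J. Blåbäck, T. Van Riet, *Minkowski flux vacua of type II supergravities*, arXiv:1609.00729.

[7] L. Martucci, P. Smyth, *Supersymmetric D-branes and calibrations on general N=1 backgrounds*, hep-th/0507099.

[8] S. Giddings, A. Maharana, *Dynamics of warped compactifications and the shape of the warped landscape*, hep-th/0507158.

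[9] A. Frey, A. Maharana, *Warped spectroscopy: localization of frozen bulk modes*, hep-th/0603233.

[10] G. Shiu, G. Torroba, B. Underwood, M. Douglas, *Dynamics of warped flux compactifications*, arXiv:0803.3068.

[11] C. Bachas, J. Estes, *Spin-2 spectrum of defect theories*, arXiv:1103.2800.

[12] D. Andriot, P. Marconnet, M. Rajaguru, T. Wrase, *Automated consistent truncations and stability of flux compactifications*, arXiv:2209.08015.

[13] S. Giri, L. Martucci, A. Tomasiello, *On the stability of string theory vacua*, arXiv:2112.10795.

[14] V. Menet, A. Tomasiello, *Stability of non-supersymmetric vacua from calibrations*, arXiv:2507.02787.

[15] M. Douglas, *Effective potential and warp factor dynamics*, arXiv:0911.3378.

[16] O. Hohm, H. Samtleben, *Gauge theory of Kaluza-Klein and winding modes*, arXiv:1307.0039.

[17] P. Koerber, D. Tsimpis, *Supersymmetric sources, integrability and generalized-structure compactifications*, arXiv:0706.1244.

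[18] J. Kazdan, F. Warner, *Prescribing curvatures*, Proc. Sympos. Pure Math. 27 (1975) 309. The deformation argument is due to J.-P. Bourguignon.

[19] X. Dai, X. Wang, G. Wei, *On the stability of Riemannian manifold with parallel spinors*, Invent. Math. 161 (2005) 151.

[20] M. Gromov, H. B. Lawson, *Spin and scalar curvature in the presence of a fundamental group I*, Ann. Math. 111 (1980) 209; R. Schoen, S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979) 159.

[21] T. Hertog, G. Horowitz, K. Maeda, *Negative energy density in Calabi-Yau compactifications*, hep-th/0304199.

[22] N. K. Nielsen, P. Olesen, *An unstable Yang-Mills field mode*, Nucl. Phys. B144 (1978) 376.

[23] D. Andriot, D. Tsimpis, *Laplacian spectrum on a nilmanifold, truncations and effective theories*, arXiv:1806.05156.
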